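# A Short Proof of the Oracle Inequality for the Multi-Resolution Group Lasso Under Random Designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yao and Zhang showed that the multi-resolution group Lasso adapts to unknown sparsity and smoothness in high-dimensional additive models. The hard step in their main theorem is a comparison of empirical and population norms, which rests on Dudley's inequality and an entropy estimate of Rudelson and Vershynin. We give a complete proof of the theorem in which this step takes about a page. A stopping rule produces an exactly unbiased estimate of a squared linear form, and one union bound then gives the comparison. No nets, chaining or symmetrization are needed. The sample size required for this step also drops by a factor of $\log n$.

## 1 Introduction

The additive model avoids the curse of dimensionality by expressing a regression function through univariate components (Stone, 1985):
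$$
y_i=f^*(x_i)+\varepsilon_i,\qquad f^*(x_i)=\sum_{j=1}^p f_j^*(x_{i,j}),\qquad i=1,\dots,n. \tag{1}
$$

When $p$ is large and only $s_0$ components are nonzero, each of smoothness $\alpha$, the benchmark for the squared error is
$$
s_0\{n^{-2\alpha/(2\alpha+1)}+(\log p)/n\}. \tag{2}
$$
Following Meier et al. (2009), this rate was obtained by Koltchinskii and Yuan (2010) and Raskutti et al. (2012). Other forms of sparsity were treated by Suzuki and Sugiyama (2013), Yuan and Zhou (2016) and Tan and Zhang (2019). These estimators are tuned to a function class. Yao and Zhang (2020), hereafter YZ, reached such rates with a single convex procedure, the multi-resolution group Lasso (MR-GL). Their main result, Theorem 4, bounds its in-sample and out-of-sample errors under a random design.

The difficulty in that theorem lies in the following statement. If an $n\times d$ matrix $U$ has independent rows and entries bounded by $L_0$, then with high probability
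$$
\big|\|Ub\|_n^2-\|Ub\|_{L_2}^2\big|\le c\,\|Ub\|_{L_2}^2
\quad\text{whenever}\quad L_0^2\|b\|_1^2\le Q\|Ub\|_{L_2}^2, \tag{3}
$$
provided that $n$ exceeds $Q/c^2$ by logarithmic factors. The proofs of such statements closest to ours are these.

- YZ use Gaussian symmetrization, Dudley's inequality, the entropy estimate of Rudelson and Vershynin (2008), and self-bounding arguments for the mean and the tail.
- Haviv and Regev (2017), building on Bourgain (2014), give an elementary proof for sampled unitary matrices. They construct nets at every amplitude level and control the rows that are approximated badly. Their simpler argument costs $c^{-4}$, and a further chain within each level brings this to $c^{-2}$ up to logarithms.
- Brugiapaglia et al. (2021) treat general iid bounded rows by generic chaining.
- Burstein et al. (2026) encode the amplitude levels by entropic mirror descent and count the codes on two independent samples. For flat orthogonal transforms and fixed $c$, they need one factor of $\log Q$ less than we do. Their theorem has the factor $c^{-5}$, which they remark can be improved.

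All these arguments approximate the squares $\langle r,b\rangle^2$, where $r$ is a row, and must then control the approximation error. In this paper we write $\langle r,b\rangle^2$ *exactly* as a sum of averages of functions from finite families. As a result, (3) follows from Hoeffding's inequality, Wald's identity and one union bound, as soon as $n\ge Cc^{-2}Q(\log Q)^2\log(2d)$.

Several ingredients are borrowed. Sampling the coordinates of $b$ is Maurey's method (Pisier, 1981). Assigning a row to the first level at which a sampled approximation is large appears in Haviv and Regev (2017). Averaging over the sample, instead of selecting a good one, is the device of Schapire et al. (1998). Letting a first sample fix the size of a second goes back to Stein (1945). To our knowledge, the unbiased representation in Lemma 1 and its use for (3) are new.

The deterministic steps follow YZ in shortened form, and we prove them in full. Theorems 1–4 correspond to the theorems with the same numbers in YZ. Apart from textbook facts, we quote only a chi-square tail bound and the matrix Chernoff inequality, for two routine steps where YZ use the same kind of tools.

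**Notation.** We write $\langle f,h\rangle_n=n^{-1}\sum_i f(x_i)h(x_i)$, with norm $\|\cdot\|_n$. For a random design, $\|f\|_{L_2}^2$ is the expectation of $\|f\|_n^2$ over an independent copy of the design, with $f$ held fixed. We set $\sigma_n=\sigma/\sqrt n$ and read $t^0$ as $1\{t>0\}$.

## 2 Multi-resolution group Lasso

### 2.1 Blocks of basis functions

Let the $\varepsilon_i$ in (1) be iid $N(0,\sigma^2)$ and independent of the design. Fix $\epsilon\in(0,1]$ such that $\omega=\sqrt{2\log(p/\epsilon)}\ge1$, and fix $\alpha_*>0$. Choose integers $k_*\le k^*$ with
$$
2^{k_*-1}<\omega^2\le 2^{k_*},\qquad 2^{k^*}\ge n^{1/(2\alpha_*+1)}.
$$
Each component is expanded in blocks $g=(j,k)$ of size $d_g=2^{k_*\vee(k-1)}$:
$$
f_j^*=\sum_{k\ge k_*}f^*_{j,k},\qquad f_g^*=\sum_{\ell=1}^{d_g}\beta^*_{g,\ell}\,u_{g,\ell}.
$$
The estimator uses the blocks in $\mathscr K=\{1,\dots,p\}\times\{k_*,\dots,k^*\}$, which contain $d^*=2^{k^*}p$ basis functions. Let $U=(U_g)_{g\in\mathscr K}$ be the $n\times d^*$ matrix of their values at the design points. We identify $Ub$ with the function having coefficients $b$.

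### 2.2 The estimator

Let $\lambda_g=\sigma_n(2^{k/2}+\omega)$ and $\lambda_0=\sigma_n\omega$. The choice of $k_*$ gives
$$
\sqrt2\le\frac{\lambda_g}{\sigma_n\sqrt{d_g}}\le1+\sqrt2,\qquad
\lambda_{j,k}\le2\sigma_n2^{k/2},\qquad \lambda_{j,k_*}\le3\lambda_0. \tag{4}
$$
For $S\subset\mathscr K$, put
$$
\mathrm{pen}_S(b)=\sum_{g\in S}\lambda_g\|U_gb_g\|_n,\qquad \|\lambda_S\|_2^2=\sum_{g\in S}\lambda_g^2,
$$
and let $\mathrm{pen}=\mathrm{pen}_{\mathscr K}$ and $S^c=\mathscr K\setminus S$. Given $A_0>1$, the MR-GL is $\hat f=U\hat\beta$, where $\hat\beta$ is any minimizer of
$$
\tfrac12\|y-Ub\|_n^2+A_0\,\mathrm{pen}(b).
$$
With $\Pi_g$ the orthogonal projection onto the range of $U_g$, define
$$
\Omega_0=\{\|\Pi_g(y-f^*)\|_n\le\lambda_g\ \text{for all } g\in\mathscr K\}.
$$

## 3 Results for fixed designs

### 3.1 A general error bound

Let $C_{\rm pred}(\xi,S)$ be the smallest constant such that, for all $b$,
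$$
\{\mathrm{pen}_S(b)-\xi^{-1}\mathrm{pen}_{S^c}(b)\}_+^2\le C_{\rm pred}(\xi,S)\,\|\lambda_S\|_2^2\,\|Ub\|_n^2 .
$$
For a candidate $\bar f=U\bar\beta$, write
$$
\mathcal E_n=\|\hat f-\bar f\|_n^2+\|\hat f-f^*\|_n^2,\qquad
\Delta_S=\|\bar f-f^*\|_n^2+4A_0\,\mathrm{pen}_{S^c}(\bar\beta).
$$

**Theorem 1.** *Let $\xi\ge(A_0+1)/(A_0-1)$ and $B_S=(A_0+1)^2C_{\rm pred}(\xi,S)\|\lambda_S\|_2^2$.*

*(i) On $\Omega_0$, for all $\bar\beta$ and $S$, we have $\|\hat f-f^*\|_n^2\le B_S+\Delta_S$ and $\mathcal E_n\le4B_S+2\Delta_S$.*

*(ii) $\mathbb P(\Omega_0^c)\le\epsilon/\omega$.*

### 3.2 Adaptation to sparsity and smoothness

For a nonnegative array $t=(t_{j,k})$ of block sizes, define
$$
R(t)=\sum_{g\in\mathscr K}\lambda_g\min(\lambda_g,t_g),\qquad
\|t_j\|_\alpha^2=\sum_{k>k_*}4^{\alpha k}t_{j,k}^2,
$$
$$
M_{\alpha,q}^q=\sum_j\|t_j\|_\alpha^q,\qquad M_q^{\rm BR}=\sum_jt_{j,k_*}^q .
$$
Let $\alpha>1/2$, $0\le\alpha_0\le\alpha$ and $q,q_0\in[0,1]$. Put
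$$
a=1-q/2-q\alpha_0,\quad a'=\alpha-1/2,\quad \rho=\frac{a_+}{a_++a'},\quad \gamma=(2-q)(1-\rho)+\rho .
$$
Let $J_c^{(q)}$ be the $\ell_{2/(2-q)}$ norm of $(2^{ck})_{k_*<k\le k^*}$ if $c\le0$, and of $(2^{-ci})_{0\le i<k^*-k_*}$ if $c>0$. Set $J=J_a^{(q)}$ if $a\le 0$, and otherwise
$$
J=\rho^{-\rho}(1-\rho)^{\rho-1}(J_a^{(q)})^{1-\rho}(J_{a'}^{(1)})^\rho .
$$
For $a\ne0$, $J$ is bounded in terms of $(q,\alpha,\alpha_0)$.

**Proposition 1.** *For every such array,*
$$
R(t)\le4J\sigma_n^\gamma\sum_j\|t_j\|_{\alpha_0}^{q(1-\rho)}\|t_j\|_\alpha^\rho+\sum_j\lambda_{j,k_*}^{2-q_0}t_{j,k_*}^{q_0}. \tag{5}
$$
*The first sum is at most $M_{\alpha_0,q_2}^{q(1-\rho)}M_{\alpha,q_1}^\rho$ whenever $q(1-\rho)/q_2+\rho/q_1=1$. The second is at most $(3\lambda_0)^{2-q_0}M^{\rm BR}_{q_0}$.*

From now on $\bar\beta=(\beta_g^*)_{g\in\mathscr K}$ and $r_n=n^{-2\alpha/(2\alpha_*+1)}$.

**Theorem 2.** *Let $t_g=\|f_g^*\|_n$, $S=\{g\in\mathscr K:t_g\ge A_0\lambda_g\}$, and $\xi$ be as in Theorem 1. On $\Omega_0$,*
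$$
\mathcal E_n\le\frac{2r_nM_{\alpha,1}^2}{4^\alpha-1}+\max\{8A_0^2,\,4(A_0+1)^2C_{\rm pred}(\xi,S)\}\,R(t),
$$
*with $R(t)$ bounded by (5).*

For fixed designs, YZ also allow parametric components, each a single block with $\lambda_g=\sigma_n(\sqrt{d_g}+\omega)$. The proofs of Theorems 1 and 2 and of (5) apply to these unchanged.

## 4 Random designs

### 4.1 Comparing empirical and population norms

The following lemma estimates the square of a mean without bias.

**Lemma 1.** *Let $\zeta_1,\zeta_2,\dots$ be iid in $[-1,1]$ with mean $x$ and partial sums $W_m$. For $Q\ge2$, let*
$$
\tau=\min\big\{m\ge1:\ |W_m|>4\sqrt{m\log Q}\ \text{ or }\ m\ge Q\big\}.
$$
*Let $N$ be the least element of $\{1,2,4,\dots\}$ with $N\ge\tau$, and put*
$$
T=\frac{W_{2N}-W_N}{N}\cdot\frac{W_{3N}-W_{2N}}{N}.
$$
*Then*
$$
\mathbb E\,T=x^2,\qquad \mathbb E[NT^2]\le64\,(x^2+1/Q)\log Q .
$$

We apply the lemma to $\zeta_l=\langle r,Z_l\rangle$, where the $Z_l$ are signed coordinate vectors sampled from $b$. On $\{N=m\}$, the estimate depends on $3m$ of these vectors, so a union bound costs a multiple of $m\log(2d)$. The factor $N$ in $\mathbb E[NT^2]$ offsets this cost.

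**Theorem 3.** *Let $U$ be an $n\times d$ matrix with independent rows and entries bounded by $L_0$. For $s_1\ge0$, put*
$$
Q=\max(2,L_0^2s_1),\qquad \eta=170\,(\log Q)\sqrt{Q\log(2d)/n},
$$
$$
V=\sup\Big\{\Big|\frac{\|Ub\|_n^2}{\|Ub\|_{L_2}^2}-1\Big|:\ 0<\|b\|_1^2\le s_1\|Ub\|_{L_2}^2\Big\},
$$
*with $\sup\emptyset=0$. Then $\mathbb P\{V>c\}\le3e^{-c^2/\eta^2}$ for $0<c\le1$.*

This contains the restricted eigenvalue theorem of YZ. They consider two norms satisfying $\|b_g\|_1\le\|b_g\|_1^*$ and $\sum_{S}\|b_g\|_1^*\le\sqrt s\,\|b\|_2^*$ on the cone $\sum_{S^c}\|b_g\|_1^*<\xi_0\sum_S\|b_g\|_1^*$. Let $\mathrm{RE}$ and $\overline{\mathrm{RE}}$ be the infima over this cone of $\|Ub\|_n/\|b\|_2^*$ and $\|Ub\|_{L_2}/\|b\|_2^*$. If $s_1\ge(1+\xi_0)^2s/\overline{\mathrm{RE}}^2$, then every $b$ in the cone has
$$
\|b\|_1\le(1+\xi_0)\sqrt s\,\|b\|_2^*\le\sqrt{s_1}\,\|Ub\|_{L_2}.
$$
Hence $\mathrm{RE}^2\ge(1-V)\overline{\mathrm{RE}}^2$. Their expectation and tail bounds follow from $\mathbb E\min(V,1)\le3\eta$ and $3e^{-v^2}\le5e^{-v}$.

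**Remark 1.** In YZ, $L_0$ is a fixed constant and $\eta$ has order $L_0(\log s_1)\sqrt{s_1(\log n)(\log d)/n}$. For $s_1\ge2$, our $\eta$ is smaller by a factor of order $\sqrt{\log n}$. Their formula is not meant to be uniform in the scale of $U$: multiplying $U$ by a large constant makes $s_1=1$ admissible, and the formula then vanishes. The quantity $Q$ is scale invariant.

### 4.2 Out-of-sample error bounds

Assume that $x_1,\dots,x_n$ are independent and that $\|u_{g,\ell}\|_\infty\le L_0$ for all $g$ and $\ell$. Let $0<\nu_-\le\nu_+$ satisfy
$$
\nu_-\|b_g\|_2^2\le\|U_gb_g\|_{L_2}^2\le\nu_+\|b_g\|_2^2\qquad(g\in\mathscr K).
$$
Here $M_{\alpha,q}$ and $M_q^{\rm BR}$ refer to the array $t_g=\|\beta_g^*\|_2$.

Fix a deterministic $S\subset\mathscr K$, numbers $c_0,\epsilon_1,\epsilon_2\in(0,1)$, and $\xi\ge(A_0+1)/(A_0-1)$. Put $\xi_0=\xi\sqrt{(1+c_0)/(1-c_0)}$. Define $\overline{\mathrm{pen}}$ like $\mathrm{pen}$, with $\|\cdot\|_{L_2}$ in place of $\|\cdot\|_n$. The population compatibility coefficient $\bar\kappa$, assumed positive, is the largest constant such that
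$$
\bar\kappa\,\overline{\mathrm{pen}}_S(b)\le\|\lambda_S\|_2\|Ub\|_{L_2}
\quad\text{whenever}\quad\overline{\mathrm{pen}}_{S^c}(b)\le\xi_0\,\overline{\mathrm{pen}}_S(b). \tag{6}
$$
Let $s=\sum_{g\in S}d_g$ and $s_1\ge4(1+\xi_0)^2s/(\nu_-\bar\kappa^2)$. With $\mu=\|f^*-\bar f\|_{L_2}^2$, define $s_2$ by
$$
\begin{aligned}
\sigma_n^2s_2={}&2\mu+4A_0(1+c_0)\sqrt{\nu_+}\sum_{g\in S^c}\lambda_g\|\beta_g^*\|_2\\
&+\min\Big\{\frac{L_0^2M_{\alpha,1}^2\log(1/\epsilon_2)}{(2^{2\alpha-1}-1)\,n^{2(\alpha+\alpha_*)/(2\alpha_*+1)}},\ \mu\,(1/\epsilon_2-2)_+\Big\}.
\end{aligned}\tag{7}
$$
Take $V$ and $\eta$ from Theorem 3 with $d=d^*$. Let $\Omega_1$ be the event that $V\le c_0$ and
$$
\big|\|U_gb_g\|_n^2-\|U_gb_g\|_{L_2}^2\big|\le c_0\|U_gb_g\|_{L_2}^2\quad\text{for all }g\in\mathscr K\text{ and all }b_g. \tag{8}
$$
Finally, let $\Omega_2=\{\Delta_S\le\sigma_n^2s_2\}$ and $\Omega=\Omega_0\cap\Omega_1\cap\Omega_2$.

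**Theorem 4.** *(i) On $\Omega$,*
$$
\|\hat f-\bar f\|_n^2+\|\hat f-f^*\|_n^2\le4(A_0+1)^2\,\frac{1+c_0}{1-c_0}\,\frac{\|\lambda_S\|_2^2}{\bar\kappa^2}+2\sigma_n^2s_2 .
$$

*(ii) If $s_1\ge s_2$ and $\xi\ge(3A_0+1)/(A_0-1)$, then on $\Omega$,*
$$
\|\hat f-\bar f\|_{L_2}^2+\|\hat f-f^*\|_{L_2}^2\le C_{A_0,\nu_-,c_0}\big(\|\lambda_S\|_2^2/\bar\kappa^2+\sigma_n^2s_2\big).
$$

*(iii) We have $\mathbb P(\Omega_0^c)\le\epsilon/\omega$ and $\mathbb P(\Omega_1\setminus\Omega_2)\le\epsilon_2$. Moreover, with $D=\max_{g\in\mathscr K}d_g$, we have $\mathbb P(\Omega_1^c)\le2\epsilon_1$ if*
$$
3e^{-c_0^2/\eta^2}\le\epsilon_1,\qquad nc_0^2\nu_-\ge\tfrac83DL_0^2\log(2d^*/\epsilon_1). \tag{9}
$$

*(iv) Fix $L_0$, $A_0$, $c_0$ and $\xi=(3A_0+1)/(A_0-1)$. Suppose that $1/\bar\kappa$ and $1/\nu_-$ are bounded and that*
$$
n\gg(s+s_2)\log^2(2+s+s_2)\log(np),\qquad n\gg2^{k^*}\log(np).
$$
*Then, with probability at least $1-\epsilon/\omega-\epsilon_2-o(1)$,*
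$$
\mathrm{Err}:=\|\hat f-f^*\|_{L_2}^2+\|\hat f-f^*\|_n^2\lesssim\sigma^2(s+s_2)/n .
$$

*(v) Suppose in addition that $S=\{g\in\mathscr K:\|\beta_g^*\|_2\ge\lambda_g\}$, $\nu_+=O(1)$, $\mu\lesssim2^{-2\alpha k^*}M_{\alpha,2}^2$, and $\epsilon_2$ is fixed. Then the following hold with the same probability, for $q,q_0\in[0,1]$.*

*(a) If at most $s_0$ components have nonzero coefficients,*
$$
\mathrm{Err}\lesssim s_0\big\{r_nM_{\alpha,\infty}^2+\sigma_n^{4\alpha/(2\alpha+1)}M_{\alpha,\infty}^{2/(2\alpha+1)}+\lambda_0^2\big\}.
$$

*(b) If $\alpha\ne1/q-1/2$ and $\gamma=\min\{4\alpha/(2\alpha+1),\,2-q\}$,*
$$
\mathrm{Err}\lesssim r_nM_{\alpha,2}^2+\sigma_n^\gamma M_{\alpha,q}^{2-\gamma}+\lambda_0^{2-q_0}M^{\rm BR}_{q_0}.
$$

*(c) With $\rho=(2-q)/(2\alpha+1-q)$,*
$$
\mathrm{Err}\lesssim r_nM_{\alpha,2}^2+\sigma_n^{2\alpha\rho}M_{0,q}^{q(1-\rho)}M_{\alpha,1}^\rho+\lambda_0^{2-q_0}M^{\rm BR}_{q_0}.
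$$

For example, (a) gives the rate (2) when $\alpha\ge\alpha_*$, $M_{\alpha,\infty}=O(1)$ and $\log(1/\epsilon)=O(\log p)$.

**Remark 2.** The error bounds are those of YZ. The statement differs from the printed one as follows.

- The first condition in (9) and the first condition in (iv) are weaker than theirs, by a factor $\log n$ in the sample size. Their side condition $4\pi s_1L_0/n\le\eta$ is not needed.
- The second condition in (9) is theirs, with the exact values $D$ and $2d^*$ in place of $2^{k^*-1}$ and $np$. They print $\epsilon$ where $\epsilon_1$ is required.
- Their $\Omega_1$ also compares the empirical and population versions of the complexity measures $M$. That comparison involves levels above $k^*$ and is used in none of the error bounds, so we omit it. Every other property they list holds on our $\Omega_1$.
- Their displayed criterion omits the square on the loss, which their proofs use.

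## 5 Appendix

**Proof of Theorem 1.** (i) Let $h=\hat\beta-\bar\beta$. Optimality of $\hat\beta$ along the segment to $\bar\beta$, together with convexity of $\mathrm{pen}$, gives
$$
\langle\hat f-y,Uh\rangle_n\le A_0\{\mathrm{pen}(\bar\beta)-\mathrm{pen}(\hat\beta)\}
\le A_0\{\mathrm{pen}_S(h)-\mathrm{pen}_{S^c}(h)+2\,\mathrm{pen}_{S^c}(\bar\beta)\}.
$$
On $\Omega_0$ we have $\langle y-f^*,Uh\rangle_n\le\mathrm{pen}(h)$. Add the two inequalities and use $2\langle\hat f-f^*,Uh\rangle_n=\mathcal E_n-\|\bar f-f^*\|_n^2$ to obtain
$$
\mathcal E_n+2(A_0-1)\,\mathrm{pen}_{S^c}(h)\le\Delta_S+2(A_0+1)\,\mathrm{pen}_S(h). \tag{10}
$$
Thus $\mathcal E_n\le\Delta_S+2\sqrt{B_S}\,\|Uh\|_n$. The last term is at most $B_S+\|Uh\|_n^2$, and also at most $2B_S+\mathcal E_n/2$. These give the two claims.

(ii) A chi variable with at most $d$ degrees of freedom exceeds $\sqrt d+v$ with probability at most $\mathbb P\{N(0,1)>v\}$, for $v\ge 0$ (Borell, 1975; Kwapień, 1994). For block $(j,k)$, take $v=\omega$ if $k=k_*$. Otherwise take $v=\omega+\delta_k$, where $\delta_k=(1-2^{-1/2})2^{k/2}$. With $\varphi$ the normal density, $\omega\ge1$ and $\delta\ge0$ imply
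$$
\mathbb P\{N(0,1)>\omega+\delta\}\le\frac{\varphi(\omega+\delta)}{\omega+\delta}\le\frac{\varphi(\omega)}{\omega}\cdot\frac{e^{-\delta}}{1+\delta}.
$$
Now sum over blocks, using $p\varphi(\omega)=\epsilon/\sqrt{2\pi}$ and $1+\sum_{k\ge1}e^{-\delta_k}/(1+\delta_k)<2.4<\sqrt{2\pi}$. $\square$

**Proof of Proposition 1.** At level $k_*$, use $\lambda\min(\lambda,t)\le\lambda^{2-q_0}t^{q_0}$. For $k>k_*$, (4) bounds the $(j,k)$ term of $R(t)$ by four times
$$
\min\big\{\sigma_n^{2-q}\,2^{ak}(2^{\alpha_0k}t_{j,k})^q,\ \ \sigma_n2^{-a'k}(2^{\alpha k}t_{j,k})\big\}.
$$
If $a\le0$, sum the first entry over $k$ by Hölder's inequality. If $a>0$, take any real $v$, and use the first entry for $k\le v$ and the second for $k>v$. Hölder's inequality bounds the sum by
$$
2^{av}\sigma_n^{2-q}J_a^{(q)}\|t_j\|_{\alpha_0}^q+2^{-a'v}\sigma_nJ_{a'}^{(1)}\|t_j\|_\alpha .
$$
Since $\inf_v(2^{av}F+2^{-a'v}G)=\rho^{-\rho}(1-\rho)^{\rho-1}F^{1-\rho}G^\rho$, we obtain (5). The last two claims follow from Hölder's inequality in $j$ and from (4). $\square$

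**Proof of Theorem 2.** On $S$ we have $\lambda_g^2=\lambda_g\min(\lambda_g,t_g)$. On $S^c$ we have $t_g\le A_0\min(\lambda_g,t_g)$. By Cauchy–Schwarz,
$$
\|f^*-\bar f\|_n\le\sum_j\sum_{k>k^*}t_{j,k}\le2^{-\alpha k^*}M_{\alpha,1}/\sqrt{4^\alpha-1}.
$$
Substitute these into $\mathcal E_n\le4B_S+2\Delta_S$. $\square$

**Proof of Lemma 1.** The variable $N$ is a bounded stopping time with $\tau\le N<2\tau$. Given the first $N$ draws, the two factors of $T$ are independent. Each has mean $x$ and second moment at most $x^2+1/N$. Hence $\mathbb ET=x^2$ and
$$
\mathbb E[NT^2]\le\mathbb E[N(x^2+1/N)^2]\le2x^4\,\mathbb E\tau+2x^2+\mathbb E[1/\tau]. \tag{11}
$$

Put $\Lambda=4\sqrt{\log Q}$. Since $|W_\tau|\le|W_{\tau-1}|+1\le(\Lambda+1)\sqrt\tau$, Wald's identity gives
$$
|x|\,\mathbb E\tau=|\mathbb EW_\tau|\le(\Lambda+1)\sqrt{\mathbb E\tau}.
$$
Therefore $x^2\,\mathbb E\tau\le(\Lambda+1)^2\le28\log Q$.

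By Hoeffding's inequality, $|W_m-mx|\le\Lambda\sqrt m/2$ for all $m<Q$, except on an event of probability at most $2Qe^{-\Lambda^2/8}=2/Q$. Outside that event, $\tau<Q$ forces $|x|\tau\ge\Lambda\sqrt\tau/2\ge\sqrt\tau$, that is, $1/\tau\le x^2$. Thus $\mathbb E[1/\tau]\le x^2+3/Q$.

The right side of (11) is therefore at most $56x^2\log Q+3x^2+3/Q$, which proves the lemma. $\square$

**Proof of Theorem 3.** Dividing $U$ by $L_0$, we may assume that its rows $r_i$ lie in $[-1,1]^d$. By homogeneity, it suffices to treat vectors with $\|b\|_1=1$ and $\|Ub\|_{L_2}^2\ge1/Q$. Write $P_n\psi=n^{-1}\sum_i\psi(r_i)$ and $P\psi=\mathbb EP_n\psi$.

Let $m$ range over $1,2,4,\dots,2^{\lceil\log_2Q\rceil}$, which are at most $5\log Q$ values. For a word $z\in\{\pm e_1,\dots,\pm e_d\}^{3m}$, let $\psi_z(r)$ be the value of $T\,1\{N=m\}$ in Lemma 1 on the sequence $\zeta_l=\langle r,z_l\rangle$, $l\le3m$. There are $(2d)^{3m}$ such words, and the functions $\psi_z$ do not depend on $b$.

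For real $w$ we have $e^{w-w^2/2}\le1+w+w^2/2$. Indeed, $w-w^2/2\le\log(1+w)$ for $w\ge0$, and $e^w\le1+w+w^2/2$ for $w\le0$. So $\mathbb Ee^{Y-Y^2/2}\le e^{\mathbb EY+\mathbb EY^2/2}$ for any bounded $Y$. For independent bounded $Y_i$, Markov's inequality then gives
$$
\mathbb P\Big\{\sum_i(Y_i-\mathbb EY_i)>\tfrac12\sum_i(Y_i^2+\mathbb EY_i^2)+v\Big\}\le e^{-v}.
$$
(Self-normalized bounds of this kind are known; see Bercu and Touati, 2008, and Delyon, 2009.) Fix $\theta,t>0$, and apply the bound with $Y_i=\pm\theta m\psi_z(r_i)$ and $v=t+4m\log(2d)$. Outside an event of probability at most $2e^{-t}\sum_m(2d)^{-m}\le2e^{-t}$, every $m$ and every word $z$ of length $3m$ satisfy
$$
|(P_n-P)\psi_z|\le\frac{\theta m}2(P_n+P)\psi_z^2+\frac{t/m+4\log(2d)}{\theta n}. \tag{12}
$$

Fix a design for which (12) holds, and take any $b$ as above. Draw $Z_1,Z_2,\dots$ independently, each equal to $\mathrm{sgn}(b_j)e_j$ with probability $|b_j|$. Write $Z(m)=(Z_1,\dots,Z_{3m})$. For every $r\in[-1,1]^d$, the variables $\langle r,Z_l\rangle$ are iid in $[-1,1]$ with mean $\langle r,b\rangle$. Lemma 1 therefore says that
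$$
\sum_m\mathbb E_Z\,\psi_{Z(m)}(r)=\langle r,b\rangle^2,\qquad
\sum_m m\,\mathbb E_Z\,\psi_{Z(m)}^2(r)\le64\{\langle r,b\rangle^2+1/Q\}\log Q .
$$
Put $z=Z(m)$ in (12), average over $Z$, and sum over $m$. With $\delta=32\,\theta\log Q$, this yields
$$
\big|\|Ub\|_n^2-\|Ub\|_{L_2}^2\big|\le\delta\Big(\|Ub\|_n^2+\|Ub\|_{L_2}^2+\frac2Q\Big)+\frac{2t+20(\log Q)\log(2d)}{\theta n}. \tag{13}
$$

Choose $\delta=c/6$ and $t=c^2/\eta^2$. We may assume $t\ge1$, since otherwise $3e^{-t}>1$. The last term of (13) is then at most
$$
\frac{25\,t(\log Q)\log(2d)}{\theta n}=\frac{25\cdot32\cdot36}{170^2}\cdot\frac{\delta}{Q}\le\frac\delta Q .
$$
Since $1/Q\le\|Ub\|_{L_2}^2$, the ratio $X=\|Ub\|_n^2/\|Ub\|_{L_2}^2$ satisfies $|X-1|\le\delta(X+4)$. Hence $|X-1|\le5\delta/(1-\delta)\le c$. $\square$

**Proof of Theorem 4.** By (4) and the definition of $\nu_-$, every $b$ satisfies
$$
\|b\|_1\le\sum_g\sqrt{d_g}\,\|b_g\|_2\le\frac{\overline{\mathrm{pen}}(b)}{\sigma_n\sqrt{2\nu_-}}. \tag{14}
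$$
Also $\|\lambda_S\|_2^2\le6\sigma_n^2s$.

(i) Work on $\Omega$, and suppose that $\mathrm{pen}_{S^c}(b)\le\xi\,\mathrm{pen}_S(b)$. By (8), $b$ lies in the cone in (6). Then (14) gives
$$
\|b\|_1\le\frac{(1+\xi_0)\|\lambda_S\|_2}{\bar\kappa\,\sigma_n\sqrt{2\nu_-}}\,\|Ub\|_{L_2}\le\sqrt{s_1}\,\|Ub\|_{L_2}. \tag{15}
$$
As $V\le c_0$, we get $(1-c_0)\|Ub\|_{L_2}^2\le\|Ub\|_n^2$. Together with (6) and (8), this yields
$$
\mathrm{pen}_S(b)^2\le\frac{1+c_0}{1-c_0}\cdot\frac{\|\lambda_S\|_2^2\,\|Ub\|_n^2}{\bar\kappa^2}.
$$
Hence $C_{\rm pred}(\xi,S)\le(1+c_0)/\{(1-c_0)\bar\kappa^2\}$, and Theorem 1(i) applies.

(ii) Let $h=\hat\beta-\bar\beta$. If $\sigma_n^2s_2\le4A_0\,\mathrm{pen}_S(h)$, then (10) gives $\mathrm{pen}_{S^c}(h)\le\xi\,\mathrm{pen}_S(h)$, so $h$ satisfies (15). Otherwise (10) gives $\mathrm{pen}(h)\le\sigma_n^2s_2/(A_0-1)$. In that case (8), (14) and $s_2\le s_1$ imply
$$
\|h\|_1\le\sqrt{s_1}\cdot C_1\sigma_n\sqrt{s_2},\qquad C_1^{-1}=(A_0-1)\sqrt{2\nu_-(1-c_0)} .
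$$
In both cases, either $\|Uh\|_{L_2}\le C_1\sigma_n\sqrt{s_2}$ or $\|h\|_1\le\sqrt{s_1}\|Uh\|_{L_2}$. Since $V\le c_0$,
$$
\|Uh\|_{L_2}^2\le\max\big\{C_1^2\sigma_n^2s_2,\ \|Uh\|_n^2/(1-c_0)\big\}.
$$
The left side in (ii) is at most $3\|Uh\|_{L_2}^2+2\mu$, and $2\mu\le\sigma_n^2s_2$. Part (i) completes the bound.

(iii) Theorem 1(ii), applied conditionally on the design, handles $\Omega_0$. Theorem 3 gives $\mathbb P\{V>c_0\}\le\epsilon_1$.

For (8) we use the matrix Chernoff inequality (Tropp, 2012, Theorem 1.1) in the following form. If $Y_i$ are independent positive semidefinite $d\times d$ matrices with $\|Y_i\|\le H$ and $\sum_i\mathbb EY_i=I$, then
$$
\mathbb P\Big\{\Big\|\sum_iY_i-I\Big\|>c_0\Big\}\le2d\,e^{-3c_0^2/(8H)} .
$$
Let $r_{i,g}$ be the rows of $U_g$ and $\Sigma_g=\mathbb EU_g^\top U_g/n$. Take $Y_i=\Sigma_g^{-1/2}r_{i,g}r_{i,g}^\top\Sigma_g^{-1/2}/n$ and $H=DL_0^2/(n\nu_-)$. Summing over $g$ and using (9) shows that (8) fails with probability at most $\epsilon_1$.

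On $\Omega_1$, the penalty term of $\Delta_S$ is at most the second term in (7). It remains to bound $\|f^*-\bar f\|_n^2$, which has mean $\mu$. By Markov's inequality, it exceeds $\mu/\epsilon_2$ with probability at most $\epsilon_2$. By Cauchy–Schwarz, it is also an average of independent variables with values between $0$ and
$$
H'=\Big(L_0\sum_j\sum_{k>k^*}2^{k/2}\|\beta^*_{j,k}\|_2\Big)^2\le\frac{L_0^2M_{\alpha,1}^2\,2^{-(2\alpha-1)k^*}}{2^{2\alpha-1}-1}.
$$
Since $e^w\le1+2w$ on $[0,1]$, Chernoff's bound shows that it exceeds $2\mu+H'\log(1/\epsilon_2)/n$ with probability at most $\epsilon_2$. Use whichever of the two thresholds is smaller, and recall that $2^{k^*}\ge n^{1/(2\alpha_*+1)}$. This gives $\mathbb P(\Omega_1\setminus\Omega_2)\le\epsilon_2$.

(iv) Take $s_1=\max\{s_2,\,4(1+\xi_0)^2s/(\nu_-\bar\kappa^2)\}=O(s+s_2)$. Eventually $2d^*\le np$, so the two sample size conditions give (9) with some $\epsilon_1\to0$. Now combine (i)–(iii) with $\|\lambda_S\|_2^2\le6\sigma_n^2s$.

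(v) For this choice of $S$, (4) and (7) give
$$
\sigma_n^2(s+s_2)\lesssim\mu+R(t)\lesssim r_nM_{\alpha,2}^2+R(t).
$$
Apply Proposition 1. In each of the following cases $a\ne0$, so $J=O(1)$.

For (a), take $q=q_0=0$. Then $\rho=2/(2\alpha+1)$ and $\gamma=2-\rho$, and every sum over $j$ has at most $s_0$ nonzero terms.

For (b), take $\alpha_0=\alpha$. Then $\gamma$ has the stated value, and the first sum in (5) equals $\sum_j\|t_j\|_\alpha^{2-\gamma}$. This is at most $M_{\alpha,q}^{2-\gamma}$ because $2-\gamma\ge q$.

For (c), take $\alpha_0=0$. Then $\rho$ has the stated value and $\gamma=2\alpha\rho$. By Hölder's inequality, the first sum in (5) is at most $(M_{0,q}^q)^{1-\rho}M_{\alpha,1}^\rho$. $\square$
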